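\documentclass[10pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\begin{center}
{\Large Collisions and the Temperature Dependence of the Quantum Hall
Effect in Quasi-One-Dimensional Organic Conductors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\medskip
The dc Hall conductivity of a pinned magnetic-field-induced
spin-density wave (FISDW) is calculated at finite temperature, with
impurity scattering included and all energy gaps retained. The Kubo
formula is evaluated in the self-consistent Born approximation without
expanding in the gap, the temperature, or the scattering rates. Closed
expressions follow for weak scattering with all gaps, and for a single
gap with arbitrary pair breaking. The known condensate-fraction law is
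recovered at frequencies above the collision rate. The dc result
differs from it by a term that survives in the clean limit and depends
on the ratio of forward to backward scattering. Without backscattering,
the single-gap Hall conductivity remains quantized at all temperatures
below $T_c$. With backscattering, it vanishes linearly in $T_c-T$
rather than as a square root.

\bigskip

The Bechgaard salts (TMTSF)$_2$X are built of weakly coupled conducting
chains. A magnetic field $H$ normal to the most conducting plane drives
them into the FISDW state \cite{GL}. Its wave vector along the chains is
\begin{equation}
Q_x=2k_F-NG,\qquad G=ebH/c,
\end{equation}
where $N$ is an integer, $b$ is the interchain spacing, and
$\hbar=k_B=1$. At zero temperature, a pinned FISDW has the Hall
conductivity $2Ne^2/h$ per layer \cite{QHE}. At a finite temperature,
Goan and Yakovenko \cite{GY,YG} obtained
\begin{equation}
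\sigma_{xy}=f_d\,\frac{2Ne^2}{h},\qquad
f_d=1-\int_{-\infty}^{\infty}d\xi\,\frac{\xi^2}{\xi^2+D^2}\,
[-n_F'(E_\xi)].
\label{fd}
\end{equation}
Here $D$ is the gap at the Fermi level, $E_\xi=\sqrt{\xi^2+D^2}$, and
$n_F(E)=(e^{E/T}+1)^{-1}$. Their calculation keeps a single gap and
contains no collision term: relaxation enters only through an assumed
quasiparticle distribution. A dc measurement, however, is made far below
the collision frequency. In this paper, we remove both restrictions. We
find that Eq.~(\ref{fd}) is in general not the dc Hall conductivity,
however weak the scattering is.

Consider chains parallel to $x$ at the positions $y=jb$. We write the
electron field as $ue^{i{\bf Qr}/2}+we^{-i{\bf Qr}/2}$, linearize the
dispersion along the chains, and choose the gauge $A_x=-Hy$. The
Hamiltonian of the spinor $(u,w)$ is\footnote{There are two spin
copies. In each, the Zeeman term is proportional to $\tau_3$ and is
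removed by a shift of $p_x$. Backscattering connects the copies, but
their averaged Green functions coincide, so spin gives only a factor 2.}
\begin{equation}
{\cal H}_0=v_F\tau_3(p_x+Gj)+\varepsilon_0+\tau_3\varepsilon_3
+\Delta\tau_1-N\omega_c/2,\qquad \omega_c=v_FG,
\label{H0}
\end{equation}
where $\tau_\alpha$ are the Pauli matrices and
$\varepsilon_0\pm\varepsilon_3=\varepsilon_\perp(k_y\pm Q_y/2)$. The
transverse dispersion $\varepsilon_\perp$ is any even periodic function
with zero mean, for example $2t_b\cos k_yb+2t_b'\cos2k_yb$, and $Q_y$ is
arbitrary. As in Ref.~\cite{GY}, the FISDW is uniform and immobile, and
its amplitude $\Delta(T)$ is an input.

Impurities add the potential $U_0+U_1\tau_1+U_2\tau_2$, whose three
components are independent Gaussian fields with
\begin{equation}
\overline{U_0U_0}=2v_F\gamma_f\,\delta(x-x')\delta_{jj'},\qquad
\overline{U_1U_1}=\overline{U_2U_2}=v_F\gamma_b\,\delta(x-x')\delta_{jj'}.
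\end{equation}
The forward and backward scattering rates of the normal metal are
$2\gamma_f$ and $2\gamma_b$. We sum all diagrams in which impurity lines
do not cross. This is the standard approximation for transport in
spin-density waves \cite{VDM}, and it neglects localization. We expect
it to be good for $t_b\gg\omega_c$, where an electron spreads over many
chains between collisions. We have not bounded the crossed diagrams,
which matter in some other Hall problems \cite{Ado}. All statements
below refer to this model and this approximation.

Let $\theta=-k_yb$, so that $j=-i\partial_\theta$. The momentum $p_x$
commutes with ${\cal H}_0$, and $p_x/G$ acts as a Bloch quasimomentum
conjugate to $\theta$. The periodic phase factor
$\exp(-i\int_0^\theta\varepsilon_3\,d\theta/\omega_c)$ removes
$\varepsilon_3$. What remains is a one-dimensional Dirac operator with
an even periodic potential:
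\begin{equation}
\hat h=-i\omega_c\tau_3\partial_\theta+\varepsilon_0(\theta)+\Delta\tau_1 .
\label{h}
\end{equation}
Its eigenvalue is $z=E+N\omega_c/2$, where $E$ is counted from the Fermi
energy of the normal metal.

The averaged retarded Green function ${\cal G}^R$ is the resolvent of
$\hat h$ with $z$ and $\Delta$ replaced by complex numbers $\tilde z$
and $\tilde\Delta$. We write its diagonal value (the half-sum of the
limits $\theta'\to\theta\pm0$) as
${\cal G}^R(\theta,\theta)=-ig(\theta)/2\omega_c$, with
$g=g_0+g_1\tau_1+g_2\tau_2$. Self-consistency requires
\begin{equation}
\tilde z\equiv z_r+iz_i=z+i(\gamma_f+\gamma_b)\av{g_0},\qquad
\tilde\Delta\equiv\Delta_r+i\Delta_i=\Delta-i\gamma_f\av{g_1},
\label{scba}
\end{equation}
where the angular brackets denote the average over $\theta$. The
response to an electric field along the chains is described by
\begin{equation}
A={\cal G}^RV{\cal G}^A,\qquad
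\rho_\alpha(\theta)=\omega_c\tr\,[\tau_\alpha A(\theta,\theta)],\qquad
\alpha=0,1,2,3,
\end{equation}
where $V$ is the vertex $\tau_3$ dressed by the impurity ladder. The
functions $\rho_\alpha$ are the periodic solution of the linear
equations (\ref{r0})--(\ref{r3}) of the Appendix.

The Hall conductivity, understood as the antisymmetric part of the
conductivity tensor, is the thermal average
$\sigma_{xy}=(2e^2/h)\int dE\,[-n_F'(E-\mu)]\,\sigma(E)$, where $\mu$ is
the chemical potential. In the Appendix, we show that, for all values of
the parameters,
\begin{equation}
\begin{split}
\sigma(E)={\cal N}+\frac{2}{\omega_c}\Big\{&
[(\gamma_f-\gamma_b)L-z_rz_i+\Delta_r\Delta_i]\av{\rho_3}
+z_i\av{\varepsilon_0\rho_3}\\
&+\gamma_f(2\gamma_f+\gamma_b)\nu\nu_1\av{\rho_2}\Big\},
\end{split}
\label{exact}
\end{equation}
\begin{equation}
\nu=\re\av{g_0},\qquad \nu_1=\re\av{g_1},\qquad
L=\av{(z_r-\varepsilon_0)\re g_0}-\Delta_r\nu_1 .
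\end{equation}
Here $\nu$ is the density of states relative to the normal metal, and
${\cal N}$ is defined by writing the number of states below $E$, per
spin and unit area, as $(Q_x+G{\cal N})/2\pi b$. In the same units
$2e^2/h$, the conductivity along the chains is $v_F\av{\rho_3}/b$.
Equation~(\ref{exact}) can be evaluated in closed form in two
overlapping regimes.

The first regime is weak scattering at arbitrary $\Delta/\omega_c$ and
$T/\omega_c$. Let $z(\kappa)$ be the dispersion law of $\hat h$ in the
extended-zone scheme. Thus $z$ increases with $\kappa$, the $m$th gap
lies at $\kappa=m/2$, and $z\to\omega_c\kappa$ as $\Delta\to0$. Define
\begin{equation}
\beta=\frac1{\omega_c}\frac{\partial z}{\partial\kappa},\qquad
\eta=\frac{\partial z}{\partial\Delta},\qquad
\Lambda=\omega_c\frac{\partial z}{\partial\omega_c},
\label{bel}
\end{equation}
with the last two derivatives taken at fixed $\kappa$. We also allow a
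low frequency $\omega$, keeping the FISDW at rest. When $\gamma_f$,
$\gamma_b$, and $\omega$ tend to zero with fixed ratios, $\sigma(E)=m$
in the $m$th gap, and inside the bands
\begin{equation}
\sigma(E)=2\kappa-\frac{2\beta}{\omega_c}\;
\frac{\gamma_f(z-\Lambda+\eta\Delta)+\gamma_b(z+\Lambda)-i\omega\beta z/2}
{\gamma_f(1-\beta^2+\eta^2)+\gamma_b(1+\beta^2)-i\omega\beta/2}.
\label{weak}
\end{equation}
This formula includes every gap and requires only the band structure. At
$\omega=0$, it depends on $\gamma_f/\gamma_b$ but not on the impurity
concentration. At $\omega\gg\gamma_f,\gamma_b$, it becomes
$2\kappa-2\beta z/\omega_c$, the all-gap generalization of
Eq.~(\ref{fd}). It passes two checks. For $\Delta=0$, we have $\beta=1$,
$\eta=0$, and $\Lambda=z$, so $\sigma=0$. For perfect nesting,
$\varepsilon_0=0$, we have $z^2=\omega_c^2\kappa^2+\Delta^2$; the last
fraction in Eq.~(\ref{weak}) then equals $z$, and again $\sigma=0$.

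To compare with Eq.~(\ref{fd}), let $\Delta,T\ll\omega_c$. Then only the
gap $m=N$ matters, $\mu=0$, and $D=a_N\Delta$, where
\begin{equation}
a_N=\av{\cos\chi},\qquad
\chi(\theta)=N\theta-\frac2{\omega_c}\int_0^\theta\varepsilon_0\,d\theta .
\label{aN}
\end{equation}
The sign of $a_N$ is immaterial, and we take $D>0$. For the model of
Ref.~\cite{GY}, $a_N=J_N(4t_b/\omega_c)$. Introduce
\begin{equation}
\gamma_*=\gamma_f(1+a_N^2)+\gamma_b,\qquad
\lambda^2=\frac{\gamma_*}{2\gamma_b}.
\end{equation}
In this limit, $2\kappa\to N$, both $z$ and $\Lambda$ tend to
$N\omega_c/2$, $\beta=|\xi|/E_\xi$, and $\eta^2=a_N^2(1-\beta^2)$.
Equation~(\ref{weak}) gives $\sigma_{xy}=f\,2Ne^2/h$ with
\begin{equation}
f(T,\omega)=1-\int_{-\infty}^\infty d\xi\,[-n_F'(E_\xi)]\,
\frac{\beta^2(4\gamma_b-i\omega\beta)}
{4\gamma_b[\beta^2+\lambda^2(1-\beta^2)]-i\omega\beta}.
\label{fw}
\end{equation}
For $\gamma_*\ll\omega\ll D,T$, this is $f_d$. In the dc limit, it is
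\begin{equation}
f(T)=1-\int_{-\infty}^\infty d\xi\,\frac{\xi^2}{\xi^2+\lambda^2D^2}\,
[-n_F'(E_\xi)].
\label{fdc}
\end{equation}

The function (\ref{fdc}) increases with $\lambda$ and equals $f_d$ only
at $\lambda=1$. An impurity potential of one sign has a larger Fourier
component at zero wave vector than at $2k_F$. For such impurities,
$\gamma_f\ge\gamma_b$ and $\lambda^2\ge1+a_N^2/2$, so Eq.~(\ref{fd})
underestimates the dc Hall conductivity at every $0<T<T_c$. The limiting
forms are
\begin{equation}
1-f\simeq\frac1{\lambda^2}\sqrt{\frac{2\pi T}{D}}\,e^{-D/T}
\quad(T\ll D),\qquad
f\simeq\frac{\pi\lambda D}{4T}\quad(\lambda D\ll T).
\end{equation}
Compared with Eq.~(\ref{fd}), the activated deviation from the plateau
is $\lambda^2$ times smaller, and the Hall conductivity at small $D$ is
$\lambda$ times larger.

Equation~(\ref{fdc}) has a simple interpretation, which is not needed
for its derivation. A quasiparticle occupies a pair of counterpropagating
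orbits, whose centers are $Nb$ apart, with the weights
$u^2=(1+\beta)/2$ and $w^2=(1-\beta)/2$. Forward scattering reverses its
velocity at a rate proportional to $2\gamma_f(1+a_N^2)u^2w^2$ and does
not displace the pair on average. Backscattering reverses it at rates
proportional to $\gamma_bu^4$ and $\gamma_bw^4$ and displaces the pair by
$-Nb$ and $+Nb$, respectively. Adding the mean displacement per
reversal, in units of $b$, to $N$ gives
$\sigma(E)=N\{1-\beta/[\beta^2+\lambda^2(1-\beta^2)]\}$, which is
Eq.~(\ref{fdc}).

The second regime is $\Delta,T,\gamma_f,\gamma_b\ll\omega_c$ with
arbitrary ratios among these four energies. It is needed near $T_c$,
where $D$ falls below the scattering rates in any sample. Let
$\vartheta=\vartheta_r+i\vartheta_i$ solve the Abrikosov--Gor'kov
equation \cite{AG}
\begin{equation}
E=D\coth\vartheta-i\gamma_*\cosh\vartheta
\label{AG}
\end{equation}
on the retarded branch, for which $\vartheta\to0$ as $|E|\to\infty$ and
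$\cos\vartheta_i\ge0$. Then Eq.~(\ref{exact}) becomes
\begin{equation}
\sigma(E)=N(1-\nu s),\qquad
\nu=\cosh\vartheta_r\cos\vartheta_i,\qquad
s=\frac{2\gamma_b\cos^2\vartheta_i}
{2\gamma_b\cos^2\vartheta_i+\gamma_*|\sinh\vartheta|^2}.
\label{strong}
\end{equation}
Here $s(E)$ is the conductivity along the chains divided by its
normal-state value. Thus the departure from quantization at each energy
is the product of the density of states and the longitudinal
conductivity. As the rates tend to zero, $\nu\to|E/\xi|$ and
$s\to\xi^2/(\xi^2+\lambda^2D^2)$ outside the gap, and we return to
Eq.~(\ref{fdc}).

Equation~(\ref{strong}) has three consequences. First,
$\cosh\vartheta_r\le1+|\sinh\vartheta|^2/2$ and $\gamma_*\ge\gamma_b$
imply $0\le\nu s\le1$. Hence $0\le f\le1$.

Second, if $\gamma_b=0$, then $s=0$ and $f=1$ whenever $D\ne0$, even if
forward scattering has closed the gap in the density of states. In the
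single-gap limit, thermal quasiparticles spoil the quantization only to
the extent that they are backscattered.

Third, for $D^2\ll\gamma_b\gamma_*$, we have
$\vartheta\simeq D/(E+i\gamma_*)$ and
$1-\nu s\simeq\lambda^2|\vartheta|^2-\frac12\re\vartheta^2$. The thermal
average follows from
$\int dE\,(-n_F')\,i/(E+i\gamma_*)=\psi^{(1)}(X)/2\pi T$ and its
derivative in $\gamma_*$, where $\psi^{(n)}$ are the polygamma functions:
\begin{equation}
f\simeq D^2\left[\frac{\psi^{(1)}(X)}{4\pi T\gamma_b}
-\frac{\psi^{(2)}(X)}{8\pi^2T^2}\right],\qquad
X=\frac12+\frac{\gamma_*}{2\pi T}.
\label{Tc}
\end{equation}
For $\gamma_*\ll T$, this is $\pi D^2/8\gamma_bT$. At a continuous
mean-field transition, $D^2\propto T_c-T$, so the Hall conductivity
vanishes linearly. The law $\sqrt{T_c-T}$ of Ref.~\cite{GY} survives
only as an intermediate regime, with its coefficient multiplied by
$\lambda$.

Equation~(\ref{fd}) was rederived field-theoretically in Ref.~\cite{YG}.
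An earlier calculation of the FISDW conductivity tensor \cite{VM} did
not yield the quantized term. The diagonal conductivities of a
spin-density wave with two scattering rates in zero field were found in
Ref.~\cite{VDM}, and $s(E)$ at $a_N=1$ belongs to that problem. The
effect of collisions on the Fr\"ohlich current of an ordinary density
wave was studied in Refs.~\cite{RLC,AV}. A collision-dependent reduction
factor is therefore not a new idea, and we claim no priority for its
form in that setting. A Hall contribution independent of the impurity
concentration is familiar as the side jump \cite{Berger}, and transport
by scattering between chiral channels is known from quantum Hall stripes
\cite{stripes}. To our knowledge, the Hall conductivities
(\ref{exact}), (\ref{weak}), and (\ref{strong}) have not been obtained
before.

Experimentally, $\sigma_{xy}(T)$ in (TMTSF)$_2$PF$_6$ was found to
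follow $f_d$ on the $N=1$ plateau, while four points for $N=2$ lay lower
\cite{YGEK}. Point-like impurities ($\gamma_f=\gamma_b$) give
$1<\lambda^2\le3/2$, so Eq.~(\ref{fdc}) is then not far from $f_d$. A
large $\lambda$ would disagree with those data. We have not attempted a
fit, for which inelastic scattering and the normal-state Hall effect,
both omitted here, may matter.

We conclude that the dc Hall conductivity of a pinned FISDW is not
determined by the gap and the temperature alone. It is given by
Eq.~(\ref{exact}) and depends on the ratio of forward to backward
scattering even in a very clean sample. The condensate-fraction law
(\ref{fd}) is the collisionless, single-gap limit of this theory.

\section*{Appendix}

We first derive Eq.~(\ref{exact}) and then take the two limits. An
operator $O$ that commutes with $p_x$ becomes, after integration over
$p_x$, a periodic operator on the whole $\theta$ axis. Its local value
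is $O(x,j;x,j)=GY$ with $Y=\av{O(\theta,\theta)}$. Hence the trace per
unit area is ${\rm Tr}\,O=(G/b)\tr Y$, and an impurity line turns $O$
into the constant matrix
\begin{equation}
{\cal S}[O]=\omega_c[2\gamma_fY+\gamma_b(\tau_1Y\tau_1+\tau_2Y\tau_2)].
\end{equation}
The self-energy is ${\cal S}[{\cal G}^R]$, and $V=\tau_3+{\cal S}[A]$.
The velocities are $v_x=v_F\tau_3$ and
$v_y=-b(\varepsilon_0'+\tau_3\varepsilon_3')$, where the prime means
$\partial_\theta$. The phase factor that removes $\varepsilon_3$ from
the Hamiltonian changes neither the velocities nor the diagonal kernels.

The operator $\hat h$ and the map ${\cal S}$ have two symmetries. The
first is the transposition $O\to\tau_1O^T\tau_1$, under which $\tau_3$
is odd and $1,\tau_1,\tau_2$ are even. It excludes a $\tau_3$ component
of $g$. The second is the inversion $\theta\to-\theta$ combined with
conjugation by $\tau_1$. It makes $g_2$, $\rho_0$, and $\rho_1$ odd in
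$\theta$, so their averages vanish. This gives Eq.~(\ref{scba}) and
\begin{equation}
V=V_3\tau_3+V_2\tau_2,\qquad V_3=1+(\gamma_f-\gamma_b)\av{\rho_3},\qquad
V_2=\gamma_f\av{\rho_2}.
\label{V}
\end{equation}

Set $\zeta=\tilde z-\varepsilon_0$ and $M=\zeta-\tilde\Delta\tau_1$, so
that ${\cal G}^R=(M+i\omega_c\tau_3\partial_\theta)^{-1}$. The equations
for ${\cal G}^R$ in its two arguments combine into the Eilenberger
equation $i\omega_cg'=gM\tau_3-\tau_3Mg$. Its $\tau_2$ component is
$\omega_cg_2'=-2(\zeta g_1-\tilde\Delta g_0)$, whence
\begin{equation}
\av{\zeta g_1}=\tilde\Delta\av{g_0}.
\label{id1}
\end{equation}
The solution of $\omega_c\phi'=i\tau_3M\phi$ that decays at
$\theta\to+\infty$ is multiplied by $e^{2\pi i\kappa}$ over a period.
This defines the complex $\kappa$, with $\kappa\to\tilde z/\omega_c$ at
$\tilde\Delta\to0$. The projector onto this solution along the growing
one is $P=(1+g\tau_3)/2$. First-order perturbation theory gives
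\begin{equation}
\omega_c\,\delta\kappa=\av{\tr P\tau_3\,\delta M}
=\av{g_0\,\delta\zeta}-\av{g_1}\,\delta\tilde\Delta .
\label{id2}
\end{equation}

We use the Kubo--St\v{r}eda formula \cite{Streda}. In units of $2e^2/h$,
its antisymmetric part is $\sigma=\sigma^{\rm I}+\sigma^{\rm II}$, where
\begin{equation}
\sigma^{\rm I}=\tfrac12[K(v_x,v_y)-K(v_y,v_x)],\qquad
\sigma^{\rm II}=\frac{\partial(\omega_c{\cal N})}{\partial\omega_c}.
\end{equation}
Here $K(O_1,O_2)={\rm Tr}\,O_1{\cal G}^RO_2{\cal G}^A$, with $O_2$
dressed by the ladder. The second term is the field derivative of the
number of states. It is taken at fixed $E$ and fixed FISDW potential,
that is, at fixed $\Delta$ and $z=E+v_F(k_F-Q_x/2)$.

The longitudinal conductivity is $K(v_x,v_x)=v_F\av{\rho_3}/b$. The
terms with two retarded or two advanced functions do not contribute to
it. Indeed, a constant term proportional to $\tau_3$ is removed from
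$\hat h$ by a phase factor and leaves ${\cal G}^R(\theta,\theta)$
unchanged, so ${\cal G}^R\tau_3{\cal G}^R$ has zero diagonal kernel.

To find $\sigma^{\rm II}$, define
\begin{equation}
W=\omega_c\kappa-\tfrac i2(\gamma_f+\gamma_b)\av{g_0}^2
-\tfrac i2\gamma_f\av{g_1}^2 .
\end{equation}
By Eqs.~(\ref{scba}) and (\ref{id2}), the variations of the self-energy
cancel in $\delta W$. In particular, $dW/dz=\av{g_0}$. The density of
states is $\nu/\pi v_Fb$, and the number of states must approach its
normal-state value at large $|z|$. Therefore
\begin{equation}
{\cal N}=\frac{2\re W}{\omega_c}
=2\re\kappa+\frac2{\omega_c}\left(z_i\im\av{g_0}-\Delta_i\im\av{g_1}\right).
\end{equation}
By the same cancellation, $\partial W/\partial\omega_c$ equals
$\partial(\omega_c\kappa)/\partial\omega_c$ at fixed $\tilde z$ and
$\tilde\Delta$. Since $\kappa$ depends only on $M/\omega_c$,
Eq.~(\ref{id2}) gives
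\begin{equation}
\sigma^{\rm II}=2\re\kappa
-\frac2{\omega_c}\re\left(\av{\zeta g_0}-\tilde\Delta\av{g_1}\right)
={\cal N}-\frac{2L}{\omega_c}.
\label{sII}
\end{equation}

We turn to $\sigma^{\rm I}$. The transposition symmetry makes $K$
symmetric for the pair $(\tau_3,\tau_3\varepsilon_3')$ and antisymmetric
for the pair $(\tau_3,\varepsilon_0')$. Thus
\begin{equation}
\sigma^{\rm I}=bv_FK(\varepsilon_0',\tau_3)
=\av{\varepsilon_0'\rho_0}=-\av{\varepsilon_0\rho_0'}.
\label{sI0}
\end{equation}
Applying $({\cal G}^R)^{-1}$ to $A$ from the left and
$({\cal G}^A)^{-1}$ from the right, we find for $a=A(\theta,\theta)$
\begin{equation}
\omega_ca'=i\tau_3Ma-iaM^\dagger\tau_3
+(\tau_3Vg^\dagger+gV\tau_3)/2\omega_c .
\end{equation}
In components, this reads
\begin{align}
\tfrac12\omega_c\rho_0'&=-z_i\rho_3+\Delta_r\rho_2+S_0,\label{r0}\\
\tfrac12\omega_c\rho_1'&=(z_r-\varepsilon_0)\rho_2-\Delta_i\rho_3+S_1,
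\label{r1}\\
\tfrac12\omega_c\rho_2'&=-(z_r-\varepsilon_0)\rho_1+\Delta_r\rho_0
+V_3\re g_2,\\
\tfrac12\omega_c\rho_3'&=-z_i\rho_0+\Delta_i\rho_1+V_2\re g_2,\label{r3}
\end{align}
with $S_0=V_3\re g_0-V_2\im g_1$ and $S_1=V_3\re g_1-V_2\im g_0$. The
averages of Eqs.~(\ref{r0}) and (\ref{r1}) are
\begin{equation}
\Delta_r\av{\rho_2}=z_i\av{\rho_3}-\av{S_0},\qquad
\av{\varepsilon_0\rho_2}=z_r\av{\rho_2}-\Delta_i\av{\rho_3}+\av{S_1}.
\label{avs}
\end{equation}
We substitute Eq.~(\ref{r0}) into Eq.~(\ref{sI0}) and eliminate $\rho_2$
by Eqs.~(\ref{avs}):
\begin{equation}
\tfrac12\omega_c\sigma^{\rm I}=z_i\av{\varepsilon_0\rho_3}
+(\Delta_r\Delta_i-z_rz_i)\av{\rho_3}
+\av{(z_r-\varepsilon_0)S_0}-\Delta_r\av{S_1}.
\label{sI}
\end{equation}
By the imaginary part of Eq.~(\ref{id1}), the last two terms equal
\begin{equation}
V_3L+V_2(z_i\nu_1-\Delta_i\nu)=V_3L+V_2(2\gamma_f+\gamma_b)\nu\nu_1 .
\end{equation}
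Adding $\sigma^{\rm I}$ and $\sigma^{\rm II}$ and using Eq.~(\ref{V}),
we obtain Eq.~(\ref{exact}).

Now let the scattering be weak. In the $m$th gap, $\nu=\nu_1=L=0$,
$z_i=\Delta_i=0$, and $\sigma={\cal N}=m$. In a band, there are two
Bloch functions, $\phi_+$ and $\phi_-=\tau_1\phi_+^*$, normalized by
$\av{\phi^\dagger\phi}=1$. The Hellmann--Feynman theorem gives
\begin{equation}
\phi_\pm^\dagger\tau_3\phi_\pm=\pm\beta,\qquad
\av{\phi^\dagger\tau_1\phi}=\eta,\qquad
\av{\phi^\dagger(z-\varepsilon_0-\Delta\tau_1)\phi}=\Lambda .
\end{equation}
The first relation holds at every $\theta$, because
$\phi^\dagger\tau_3\phi$ is the conserved flux of $\hat h$. Also
$\av{\phi^\dagger\tau_2\phi}=0$, because
$[\tau_3,\hat h]=2i\Delta\tau_2$. The Hermitian part of $g$ tends to
$\sum_\pm\phi_\pm\phi_\pm^\dagger/\beta$. Hence
\begin{equation}
\nu=1/\beta,\qquad \nu_1=\eta/\beta,\qquad L=\Lambda/\beta,\qquad
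{\cal N}=2\kappa,
\label{wl}
\end{equation}
and the half-width of the level is
$\Gamma=z_i-\eta\Delta_i=[\gamma_f(1+\eta^2)+\gamma_b]/\beta$.

At a small frequency, the two Green functions in $K$ are taken at
$z\pm\omega/2$. The other terms of the Kubo formula contain only
retarded or only advanced functions and tend to their dc values. To
leading order, $z_i$ is thus replaced by $z_i-i\omega/2$ in
Eqs.~(\ref{r0}) and (\ref{r3}), and consequently where it appears
explicitly in Eq.~(\ref{exact}). The singular part of $A$ comes from the
poles at $\pm\kappa$:
\begin{equation}
A(\theta,\theta)=\frac{V_3}{2\omega_c}\,
\frac{\phi_+\phi_+^\dagger-\phi_-\phi_-^\dagger}{\Gamma-i\omega/2}+O(1).
\end{equation}
It follows that $\av{\rho_2}=O(1)$ and
$\rho_3=\beta V_3/(\Gamma-i\omega/2)+O(1)$. The leading term of $\rho_3$
does not depend on $\theta$, so the last two terms of Eq.~(\ref{exact})
vanish in the limit. Equation~(\ref{V}) gives, to leading order,
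\begin{equation}
\av{\rho_3}=\frac{\beta^2}
{\gamma_f(1-\beta^2+\eta^2)+\gamma_b(1+\beta^2)-i\omega\beta/2}.
\end{equation}
Inserting this and Eqs.~(\ref{wl}) into Eq.~(\ref{exact}) yields
Eq.~(\ref{weak}).

Finally, let $E$, $\Delta$, $\gamma_f$, and $\gamma_b$ be of order
$\epsilon\omega_c$ with $\epsilon\to0$, at fixed $N$ and
$\varepsilon_0/\omega_c$. The substitution
$\phi\to e^{i\tau_3\chi/2}\phi$, with $\chi$ from Eq.~(\ref{aN}),
transforms $\hat h-N\omega_c/2$ into
$-i\omega_c\tau_3\partial_\theta+\Delta(\tau_1\cos\chi+\tau_2\sin\chi)$.
We mark quantities in this frame by a hat. The equations for $\hat g$
and $\hat\rho$ now have coefficients of order $\epsilon$. Their periodic
solutions are therefore constant to relative order $\epsilon$ and obey
the averaged equations. Since $\chi$ is odd, averaging sends
$\tau_{1,2}$ to $a_N\tau_{1,2}$. The averaged equations are the original
ones with $\varepsilon_0=0$ and
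\begin{equation}
z\to E,\qquad
\tilde\Delta\to\tilde D=D-i\gamma_fa_N^2\hat g_1,\qquad
V_2\to\gamma_fa_N^2\hat\rho_2,
\end{equation}
where we used $\av{g_1}=a_N\hat g_1$ and $\av{\rho_2}=a_N\hat\rho_2$.
The condition $P^2=P$ allows us to write $g_0=\cosh\vartheta$ and
$\hat g_1=\sinh\vartheta$. Equation~(\ref{id1}) then becomes
Eq.~(\ref{AG}).

With Eqs.~(\ref{scba}) and (\ref{V}), the two relations (\ref{avs})
reduce to
\begin{equation}
D\hat\rho_2=-\nu(1-2\gamma_b\rho_3),\qquad
(E-\gamma_*\im g_0)\hat\rho_2
=-\hat\nu_1[1+(\gamma_*-2\gamma_b)\rho_3],
\end{equation}
where $\hat\nu_1=\sinh\vartheta_r\cos\vartheta_i$. By Eq.~(\ref{AG}),
\begin{equation}
E-\gamma_*\im g_0=D\re\coth\vartheta
=D\sinh\vartheta_r\cosh\vartheta_r/|\sinh\vartheta|^2 .
\end{equation}
Eliminating $\hat\rho_2$, we get
\begin{equation}
(1-2\gamma_b\rho_3)\cosh^2\vartheta_r
=[1+(\gamma_*-2\gamma_b)\rho_3]\,|\sinh\vartheta|^2 .
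\end{equation}
Here we divided by $\hat\nu_1$. An isolated zero of $\vartheta_r$ is
covered by continuity, and in the hard gap $\nu=\rho_3=0$. Since
$\cosh^2\vartheta_r-|\sinh\vartheta|^2=\cos^2\vartheta_i$, the solution
is
\begin{equation}
\rho_3=\frac{\cos^2\vartheta_i}
{2\gamma_b\cos^2\vartheta_i+\gamma_*|\sinh\vartheta|^2}.
\end{equation}
In the normal metal $\rho_3=1/2\gamma_b$, so $s=2\gamma_b\rho_3$.

It remains to evaluate Eq.~(\ref{exact}). To relative order $\epsilon$,
we have ${\cal N}=N$, $z_r=N\omega_c/2$, and $L=\nu N\omega_c/2$. The
terms with $\Delta_r\Delta_i$, $\av{\varepsilon_0\rho_3}$, and
$\av{\rho_2}$ are of order $\epsilon$; for the second, this uses
$\av{\varepsilon_0}=0$. Therefore
\begin{equation}
\sigma=N+N\nu\rho_3[(\gamma_f-\gamma_b)-(\gamma_f+\gamma_b)]=N(1-\nu s),
\end{equation}
which is Eq.~(\ref{strong}).

\end{document}
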